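\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}

\title{First integrals of higher pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of rational first integrals of the generalized pentagram maps $T_{I,J}$ on twisted $n$-gons in $\PP^d$, for all $I$, $J$ and $d$. Apart from shifts, long-diagonal maps, their inverses, and one family in 3D, every such map has at most \emph{one} integral independent of the monodromy, for all large primes $n$. This bound is attained in every dimension $d\ge3$, and each of the excluded maps exceeds it. The proof shows that a single separatrix of a generic regular polygon is Zariski dense in a subvariety of codimension at most one in its level set of the monodromy.
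\end{abstract}

\tableofcontents

\section{Introduction}

Schwartz's pentagram map \cite{Sch} sends a plane polygon to the polygon cut out by its shortest diagonals. It is completely integrable \cite{OST,Sol}. Khesin and Soloviev \cite{KS1} carried the construction to $\PP^d$: one spans a hyperplane by every $p$th vertex and intersects every $r$th such hyperplane. They asked which of the resulting maps $T_{p,r}$ are integrable. In \cite{KS2} they allowed arbitrary jumps $I$ between the vertices and $J$ between the hyperplanes, which gives the maps $T_{I,J}$.

All these maps act on the $dn$-dimensional space $\cP_n$ of projective classes of twisted $n$-gons. All of them preserve the conjugacy class of the monodromy, and so have $d$ independent first integrals. In the known integrable cases further integrals come from a Lax representation with a spectral parameter. Such representations were found for the short-diagonal and dented maps \cite{KS1,MB,KS2}, and then by Izosimov and Khesin \cite{IK} for the \emph{long-diagonal} maps, which include both families.

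For several other maps, computations of heights in \cite{KS3} suggested non-integrability, and that paper asked for a direct proof; see also \cite[\S4.3]{BMMT}. The closest published result known to us is due to Weinreich \cite{Wei}. He proved exponential degree growth for infinitely many planar skew maps, which are not of the form $T_{I,J}$. Note, however, that the growth of degrees or heights does not say how many integrals a map has. The product of an integrable map with a chaotic one has fast growth, a Lax matrix, and many integrals.

In this paper we bound the integrals themselves. A \emph{first integral} is a rational function on $\cP_n$ invariant under some iterate of the map. Call $T_{I,J}$ \emph{exceptional} if it is a shift of indices, a long-diagonal map, the inverse of a long-diagonal map, or a map $T_{I,I}$ in $\PP^3$ (see Definition \ref{def:exc}).

\begin{thma}[= Theorem \ref{thm:main}]
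If $T_{I,J}$ is not exceptional, then for every sufficiently large prime $n$ it has at most $d+1$ algebraically independent first integrals on $\cP_n$.
\end{thma}

Thus, up to algebraic dependence, at most one integral can be added to the invariants of the monodromy. Liouville integrability with rational integrals would require at least $dn/2$ of them, whatever the Poisson structure. No Lax representation of such a map can produce more than one new rational integral either. By \cite{AC}, the orbit of a very general polygon has Zariski closure of dimension at least $dn-d-1$. For $d\ge3$ the theorem applies to all $T_{p,r}$ with $p/r\notin\{1,2,1/2\}$. It also covers the real maps, since their rational integrals extend to complex polygons.

Neither the bound nor the list can be improved.

\begin{thma}[= Theorem \ref{thm:sharp}]
For all large $n$, every exceptional map has at least $d+2$ independent first integrals. In each dimension $d\ge3$ there is a non-exceptional map which has $d+1$ independent first integrals for all large $n$.
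\end{thma}

We deduce Theorem A from a transcendence result. The polygons $v_k=(z_0^k:\dots:z_d^k)$, which we call \emph{regular}, are fixed points of every $T_{I,J}$ on $\cP_n$. A non-resonant eigenvector of the linearization at such a point extends to a formal invariant curve, a \emph{separatrix}.

\begin{thma}[= Theorem \ref{thm:sep}]
Let $T_{I,J}$ be non-exceptional and $n$ a large prime. Then the generic regular polygon has a separatrix whose Zariski closure has codimension at most one in the corresponding level set of the monodromy.
\end{thma}

The Taylor coefficients of the separatrix are algebraic functions of $z$, with possible poles at resonances. As in Eisenstein's theorem on algebraic power series, a polynomial relation on the separatrix prevents new poles from appearing in a certain direction. We show that new poles appear in all directions but two. They are detected at the boundary of $\cP_n$, where the map degenerates to a pentagram map of lower dimension with explicit soliton solutions (Section \ref{sec:sol}). A Galois group computation (Section \ref{sec:reg}) then spreads them to the remaining directions.

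\begin{remark}
The use of infinitely many resonances against first integrals goes back to Poincar\'e \cite{Poi}, and our last step is a form of Ziglin's lemma \cite{Zig}. For a Galois-theoretic obstruction to integrability of maps along invariant curves see \cite{CR}. The solitons of Section \ref{sec:ld} are the usual Baker--Akhiezer functions of a nodal rational curve. The point--plane configurations swept out by $T_{I,I}$ in 3D are reductions of the Cox lattices of King and Schief \cite{KiS}.
\end{remark}

\section{Generalized pentagram maps}

\subsection{Definitions}

We work over $\C$. A \emph{twisted $n$-gon} is a sequence $v_k\in\PP^d$ with $v_{k+n}=Mv_k$ for a projective transformation $M$, the monodromy. Given sets of integers $A=\{a_1<\dots<a_d\}$ and $B=\{b_1<\dots<b_d\}$, define $T=T_{A,B}$ by
$$
P_k=(v_{k+a}:a\in A),\qquad Tv_k=\bigcap_{b\in B}P_{k-b}.
$$
Thus the hyperplane $P_k$ contains the points $v_{k+a}$ and $Tv_{k+b}$, and $T_{A,B}^{-1}=T_{B,A}$. Up to a shift of indices this is the map $T_{I,J}$, where $I$ lists the gaps of $A$ and $J$ the gaps of $-B$. The shift has finite order on $\cP_n$, so translating $A$ or $B$ does not change the first integrals. An \emph{$m$-progression} is a finite arithmetic progression with difference $m$, possibly a single point.

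\begin{definition}\label{def:exc}
The pair $(A,B)$ is \emph{exceptional} in the following cases.
\begin{itemize}
\item[(E1)] $B$ is a translate of $A$.
\item[(E2)] One of the sets is an $m$-progression. The other is a union of two $m$-progressions, but is not an $m$-progression itself.
\item[(E3)] $d=3$, the set $A$ is not a progression, and $B$ is a translate of $-A$.
\end{itemize}
\end{definition}

Case (E2) consists of the long-diagonal maps and their inverses. For $d=2$ every pair is exceptional.

We encode $(A,B)$ by the \emph{word} of $d-1$ \emph{letters} $(a_{l+1}-a_l,\,b_{l+1}-b_l)$. A letter $(i,j)$ is \emph{trivial} if $i=j$, and a word is trivial if all its letters are. Subwords consist of consecutive letters. \emph{Reversing} the word conjugates $T$ by $k\mapsto-k$, and \emph{swapping} the entries of all letters inverts $T$. Both operations preserve the first integrals, up to this conjugation, and the class of exceptional words. Put $c_l=b_l-a_l$.

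\subsection{Coordinates and the boundary}

Suppose that $M$ is diagonal, lift $v_k$ to $V_k=(V_{k,0},\dots,V_{k,d})$, and set
$$
y_{k,l}=V_{k,l}/V_{k,l-1},\qquad u_{k,l}=y_{k,l}/y_{k+1,l},\qquad 1\le l\le d.
$$
The $u_{k,l}$ are $n$-periodic in $k$ and determine the polygon up to a diagonal transformation. They are coordinates on a space $X_n=\C^{dn}$, which maps to $\cP_n$ dominantly with finite generic fibre. The map $T$ lifts to $X_n$ and preserves the products $\prod_ku_{k,l}$, which are ratios of eigenvalues of $M$. We call $(u_{k,l})_k$ the $l$th \emph{row}.

\begin{lemma}\label{lem:chart}
\begin{itemize}
\item[(a)] One has $T^*u_{k+b_l,l}=u_{k+a_l,l}R_{k,l}$, where $R_{k,l}$ is regular and equal to $1$ at $u=0$.
\item[(b)] If the $m$th row vanishes, the rows $l<m$ evolve by the map of the sets $\{a_l\}_{l<m}$, $\{b_l\}_{l<m}$, and the rows $l>m$ by the map of $\{a_l\}_{l>m}$, $\{b_l\}_{l>m}$.
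\item[(c)] Let the last row vanish. Let $W_k\in\C^d$ be the polygon given by the other rows, $\eta_k$ the equations of its diagonal hyperplanes, and $W'_k$ its image. Then
$$
R_{k,d}=\frac{\phi_k}{\phi_{k+1}},\qquad
\phi_k=\frac{\eta_k(W'_{k+b_d})}{\eta_k(W_{k+a_d})}\cdot\frac{W_{k+a_d,\,d-1}}{W'_{k+b_d,\,d-1}}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The equation of $P_k$ has coordinates $h_{k,l}=(-1)^l\det(V_{k+a,r})_{a\in A,\,r\ne l}$. For $k<k'$ and $r<r'$,
$$
\frac{V_{k,r'}V_{k',r}}{V_{k,r}V_{k',r'}}=\prod_{k\le j<k'}\ \prod_{r<l\le r'}u_{j,l}.
$$
Hence each minor is its diagonal term times a polynomial $D_{k,l}(u)$ with constant term $1$, and
$$
-h_{k,l-1}/h_{k,l}=y_{k+a_l,l}\,D_{k,l-1}/D_{k,l}.
$$
The polygon $Tv$ arises from the polygon $k\mapsto P_{-k}$ by the same operation, with $B$ in place of $A$. This gives (a). If the $m$th row vanishes, $D_{k,l}$ is the product of two block determinants. One of them cancels in $D_{k,l-1}/D_{k,l}$ when $l\neq m$, which gives (b).

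For (c), write $V_k=(W_k,V_{k,d})$ and $h_k=(\eta_k,h_{k,d})$. Since $h_k$ annihilates $V_{k+a_d}$ and $TV_{k+b_d}$, we have $T^*y_{k+b_d,d}=\phi_k\,y_{k+a_d,d}$. Now let the last row tend to zero and use (b).
\end{proof}

\section{Regular polygons and their multipliers}\label{sec:reg}

\subsection{The linearization}

The regular polygon $V_k=(z_0^k,\dots,z_d^k)$ has $u_{k,l}=\zeta_l:=z_{l-1}/z_l$. On the level set $\prod_ku_{k,l}=\zeta_l^n$ we use the local coordinates
$$
u_{k,l}=\zeta_l\exp x_{k,l},\qquad \textstyle\sum_kx_{k,l}=0 .
$$
In these coordinates $T$ is a power series in $x$ without constant term. By Lemma \ref{lem:chart}, its coefficients are regular on a common Zariski neighbourhood of $\zeta=0$. The space of all $x$ is the sum of the Fourier components $E_w=\{x_{k,l}=w^k\xi_l\}\cong\C^d$, where $w^n=1$ and $w\ne1$. The linear part of $T$ is a difference operator with constant coefficients. Its symbol $M_w$, defined for all $w\in\C^*$, gives the action on $E_w$. Let $\Phi_w(\mu)$ be the characteristic polynomial of $M_w$.

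For a finite set $C\subset\Z$ let $\Delta_C=\det(z_l^c)_{c\in C}$, in $|C|$ variables. Write $z_{\hat l}$ for the list $z$ with $z_l$ omitted, and put
\begin{equation}\label{eq:exp}
\theta_l=(-1)^l\Delta_A(z_{\hat l}),\qquad \rho_l=\frac{\Delta_B(z_{\hat l})}{\Delta_A(z_{\hat l})},\qquad \chi_l(k,t)=z_l^k\rho_l^t .
\end{equation}
The $k$th vertex at time $t$ is $(\chi_l(k,t))_l$, and the $k$th hyperplane at time $t$ is $(\theta_l\chi_l(-k,-t))_l$. Indeed, $\sum_l\theta_l\chi_l$ vanishes on $S=(A\times\{0\})\cup(B\times\{1\})$.

Let $\kappa^{(k,t)}=w^k\mu^t$. Multiply the $l$th coordinates of the vertices by $1+\alpha_l\kappa^{(k,t)}s$, and those of the hyperplanes by $1+\alpha^*_l\kappa^{(k,t)}s$. The incidences persist to first order in $s$ if and only if
\begin{equation}\label{eq:lin}
\kappa^fp_\alpha(f)+p_{\alpha^*}(f)=0\quad(f\in S),\qquad\text{where } p_\alpha=\sum_l\theta_l\alpha_l\chi_l .
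\end{equation}
Here $\alpha$ and $\alpha^*$ matter only modulo $(1,\dots,1)$, and $\xi_l=(1-w)(\alpha_l-\alpha_{l-1})$. Restricting $p_\alpha$ to $A\times\{0\}$ and to $B\times\{1\}$ gives isomorphisms $J_A$ and $J_B$ from $\C^{d+1}/(1,\dots,1)$ to $\C^d$. So in the coordinates $\alpha$,
\begin{equation}\label{eq:M}
M_w=(J_B^{-1}w^{-B}J_B)(J_A^{-1}w^{A}J_A),\qquad w^A=\operatorname{diag}(w^a)_{a\in A}.
\end{equation}
We record three consequences of this discussion.
\begin{itemize}
\item[(M1)] $M_w$ is a Laurent polynomial in $w$, with $M_1=1$ and $\det M_w=w^{-\sum c_l}$. The matrix $M_{1/w}$ is conjugate to $M_w^{-1}$.
\item[(M2)] If $\zeta_l=w$, then the $l$th basis vector $\alpha$ is an eigenvector with eigenvalue $\rho_{l-1}/\rho_l$. (Take $\kappa=\chi_{l-1}/\chi_l$ in \eqref{eq:lin}.)
\item[(M3)] If $\zeta_m=0$, then $\Phi_w$ is the product of $\mu-w^{-c_m}$ and the polynomials of the two maps in Lemma \ref{lem:chart}(b). (The matrix is block triangular.)
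\end{itemize}

\subsection{The Galois group of the multipliers}

\begin{lemma}\label{lem:noline}
If the word is nontrivial, then $\Phi_w(w^c)\not\equiv0$ for every integer $c$.
\end{lemma}

\begin{proof}
After translating $B$ we may assume that $c=0$; still $A\ne B$. Fix a generic $w\in(0,1)$. Set $\zeta_l=w$ whenever $c_l=0$, and let the other $\zeta_l$ be small and positive. When the latter tend to zero, the eigenvalues tend to $w^{-c_1},\dots,w^{-c_d}$ by (M3), because trivial words give shifts. So the eigenvalues near $1$ are exactly those given by (M2). It remains to show that $\rho_l\not\equiv\rho_{l-1}$ on this family when $c_l=0$.

Let $[p,q]\ni l$ be a maximal interval on which $c$ vanishes. By reversal and swap we may assume that $q<d$ and $a_{q+1}<b_{q+1}$. Letting $\zeta_{p-1}\to0$, we may also assume that $p=1$. Put
$$
C=\{a_1,\dots,a_q\},\qquad C'=\{a_1,\dots,a_{q-1},a_{q+1}\},\qquad \epsilon=\zeta_{q+1}.
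$$
Expand the determinants in \eqref{eq:exp} along the variables $z_0,\dots,z_q$. For $r\le q$ this gives, up to a factor independent of $r$,
$$
\rho_r=1+\epsilon^{\,a_{q+1}-a_q}\big(\tau\,\xi_r+O(\epsilon)\big),\qquad
\xi_r=\frac{\Delta_{C'}}{\Delta_C}(z_0,\dots,\widehat{z_r},\dots,z_q).
$$
Here $\tau$ is a ratio of determinants in the remaining variables. By the Desnanot--Jacobi identity, the numerator of $\xi_l-\xi_{l-1}$ is $\pm\Delta_{C\cup C'}\Delta_{C\cap C'}$. Generalized Vandermonde determinants in distinct positive variables are nonzero. Hence $\tau(\xi_l-\xi_{l-1})\ne0$.
\end{proof}

\begin{proposition}\label{prop:galois}
Let the word be nontrivial, let $n$ be a large prime, and let $w,v\ne1$ be $n$th roots of unity. Then $\Phi_w$ has Galois group $S_d$ over $\C(\zeta)$. If $v\ne w^{\pm1}$, then $\Phi_w\Phi_v$ has Galois group $S_d\times S_d$.
\end{proposition}

\begin{proof}
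We prove by induction on $d$ that the group of $\Phi_w$ is $S_d$ for all but finitely many $w\in\C^*$, and that the product of the discriminants of $\Phi_w$ and $\Phi_v$ is not a square. This suffices, since on a proper subdirect product of two symmetric groups the two signs agree.

Let $d=2$. By \eqref{eq:M},
$$
\operatorname{tr}M_w=w^{-c_1}+w^{-c_2}+\varrho(\zeta)\,\beta(w),\qquad \beta=(w^{a_1}-w^{a_2})(w^{-b_1}-w^{-b_2}),
$$
and $\varrho$ is non-constant by Lemma \ref{lem:noline}. The discriminant is $\beta^2(\varrho-\varrho_+)(\varrho-\varrho_-)$, where $\varrho_\pm=-(w^{-c_1/2}\mp w^{-c_2/2})^2/\beta$. These two functions of $w$ are distinct and non-constant. So for all but finitely many $w$ the zero divisors of $\varrho-\varrho_\pm$ are reduced and have no common component, and the discriminant is not a square. If the product of two discriminants is a square, the pairs $\{\varrho_+,\varrho_-\}$ for $w$ and for $v$ coincide. But
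$$
\frac{16\varrho_+\varrho_-}{(\varrho_+-\varrho_-)^2}=w^{c_2-c_1}+w^{c_1-c_2}-2 ,
$$
so in that case $v=w^{\pm1}$.

Let $d\ge3$. After reversal we may assume that the word without its last letter is nontrivial. By (M3), at $\zeta_d=0$ the polynomial $\Phi_w$ becomes $(\mu-w^{-c_d})\Phi'_w$. The factor $\Phi'_w$ is irreducible by induction, so the product is separable. Its discriminant is that of $\Phi'_w$ times a nonzero square, which proves the claim on discriminants.

Moreover, the group of $\Phi_w$ contains $S_{d-1}$. It therefore equals $S_d$ unless $\Phi_w$ has a root in $\C(\zeta)$, and such a root is unique. Suppose that this happens for infinitely many $w$. By the Bertini--Noether theorem it happens for generic $w$, and by uniqueness the root lies in $\C(\zeta,w)$. By (M1) this root is a unit of $\C(\zeta)[w^{\pm1}]$, equal to $1$ at $w=1$. So it is $w^c$, contrary to Lemma \ref{lem:noline}.
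\end{proof}

\section{Solitons on the boundary}\label{sec:sol}

\subsection{Obstructing solitons}

In this section $d\geq3$ and $e=d-1$. Put
$$
A'=A\setminus\{a_d\},\qquad B'=B\setminus\{b_d\},\qquad a=(a_d,0),\qquad b=(b_d,1).
$$
We assume that the word of $(A',B')$ is nontrivial. The symbols $z=(z_0,\dots,z_e)$, $\theta_l$, $\rho_l$, $\chi_l$ and $S'$ now refer to the map $T'=T_{A',B'}$ in $\PP^e$. A common factor in the $\theta_l$, or in the $\rho_l$, is immaterial. Put $g=\sum_l\theta_l\chi_l$. Then $g(a)$ and $g(b)$ are proportional to $\Delta_A(z)$ and $\Delta_B(z)$.

For $x,y\in\Z^2$ consider the points and hyperplanes
\begin{equation}\label{eq:soliton}
W_x=\big(\chi_l(x)(1+\alpha_l\kappa^xs)\big)_l,\qquad
\eta_y=\big(\theta_l\chi_l(-y)(1+K\alpha_l^{-1}\kappa^ys)\big)_l .
\end{equation}
Then $\eta_y(W_{y+f})=G_f(\kappa^ys)$, where, with $\alpha^*_l=K/\alpha_l$,
$$
G_f(s)=g(f)+g_1(f)\,s+K\kappa^fg(f)\,s^2,\qquad g_1(f)=\kappa^fp_\alpha(f)+p_{\alpha^*}(f).
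$$
We factor $G_f=g(f)(1+r_fs)(1+r'_fs)$ for $f=a,b$, and put $\nu=\kappa^{b-a}=\mu w^{c_d}$.

\begin{definition}
A \emph{soliton} is a collection of nonzero algebraic functions $\mu,K,\alpha_0,\dots,\alpha_e$ of $(z,w)$, with the $\alpha_l$ not all equal, such that $G_f\equiv0$ for $f\in S'$. It is \emph{obstructing} if neither $r_a/r_b$ nor $r_a/r'_b$ is an integer power of $\nu$.
\end{definition}

A soliton gives a curve of polygons, parametrized by $s$, on which $T'$ acts by $s\mapsto\mu s$. Its multiplier $\mu$ is a root of $\Phi'_w$, and so depends on $z$. Since $r_br'_b=\nu r_ar'_a$, being obstructing does not depend on the labelling of the roots.

\begin{lemma}\label{lem:pole}
Let $\{f,f'\}=\{a,b\}$. Suppose that a soliton is holomorphic at a point where $w$, $\mu$, $K$, $g(f')$ and $g_1(f)$ are nonzero and $g(f)=0$. Then it is obstructing.
\end{lemma}

\begin{proof}
Otherwise $r_a/r'_a=(r_b/r'_b)^{\pm1}\nu^k$ for some $k$. But $r_f/r'_f+r'_f/r_f+2=g_1(f)^2/(K\kappa^fg(f)^2)$ is unbounded near this point, while the same expression for $f'$ is bounded.
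\end{proof}

We shall find such points on hypersurfaces $\Delta_C=0$. Let $C\subset\Z$ have $d\ge3$ elements and not be a progression, and let $h$ be the greatest common divisor of its gaps. By a theorem of Dvornicich--Zannier \cite{DZ} and Rajan \cite{Raj}, the Laurent polynomial $\Delta_C/\prod_{k<l}(z_k^h-z_l^h)$ is irreducible. Let $H_C\subset(\C^*)^d$ be its zero set.

\begin{lemma}\label{lem:schur}
No nonzero Laurent polynomial that omits one of the variables vanishes on $H_C$. If $\Delta_{C'}$ vanishes on $H_C$ and $|C'|=d$, then $C'$ is a translate of $C$.
\end{lemma}

\begin{proof}
The first claim holds because the equation of $H_C$ is irreducible and symmetric. It follows that $C'$ is not a progression, and that the equations of $H_C$ and $H_{C'}$ agree up to a monomial. Let all ratios $z_{r-1}/z_r$ tend to zero except $t=z_{l-1}/z_l$. We get $(1-t^{i_l})(1-t^{h'})=(1-t^{i'_l})(1-t^{h})$, where $i_l$ and $i'_l$ are the $l$th gaps of $C$ and $C'$. Taking $l$ with $i_l\ne h$ gives $h=h'$. Then $i_l=i'_l$ for all $l$.
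\end{proof}

\subsection{Solitons of long-diagonal maps}\label{sec:ld}

Let $A'=\{0,m,\dots,(e-1)m\}$. Let $B'=B_+\sqcup B_-$, where $B_\pm$ is an $m$-progression with first term $b_\pm$ and $e_\pm\geq1$ terms, and $B'$ is not an $m$-progression. A \emph{prolongation} of $B'$ is obtained by adding one term at either end of $B_+$ or $B_-$.

The set $B'\cup(B'+m)$ has $e+2$ elements. For generic $z$ it supports a Laurent polynomial vanishing at $z_0,\dots,z_e$, unique up to a factor. Write this polynomial as
$$
\xi^{b_-}P_+(\xi^m)-\xi^{b_+}P_-(\xi^m),\qquad \deg P_\pm=e_\mp .
$$
By counting dimensions, generic $z$ gives generic $P_\pm$. The leading and constant coefficients of $P_\pm$ are, up to monomials, the determinants $\Delta_C(z)$ of the four prolongations $C$ of $B'$.

Put $\lambda_l=z_l^m$ and $Q(\lambda)=\prod_l(\lambda-\lambda_l)$. For $f\in\Z^2$ let $F_f$ be the polynomial of degree at most $e$ with $F_f(\lambda_l)=\chi_l(f)$. We may take
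$$
\theta_l=1/Q'(\lambda_l),\qquad \rho_l=z_l^{-b_\pm}P_\pm(\lambda_l).
$$
Indeed, $g(f)$ is then the coefficient of $\lambda^e$ in $F_f$. For $f\in S'$ the polynomial $F_f$ is $\lambda^k$ with $k<e$, or $\lambda^kP_\pm$ with $k<e_\pm$, so that $g(f)=0$.

Let $\lambda$ be a root of the equation
\begin{equation}\label{eq:disp}
w^{b_-}P_+(\lambda')P_-(\lambda)=w^{b_+}P_-(\lambda')P_+(\lambda),\qquad \lambda':=w^m\lambda .
\end{equation}
In terms of $\lambda=\xi^m$ it reads $\mathcal E(w\xi)=\mathcal E(\xi)$, where $\mathcal E(\xi)=\xi^{b_--b_+}P_+(\xi^m)/P_-(\xi^m)$. Define
$$
\mu=w^{-b_\pm}\frac{P_\pm(\lambda')}{P_\pm(\lambda)},\qquad K=\frac{Q(\lambda')}{Q(\lambda)},\qquad \alpha_l=\frac{\lambda'-\lambda_l}{\lambda-\lambda_l}.
$$
Lagrange's formula $\sum_l\theta_lF(\lambda_l)/(\lambda-\lambda_l)=F(\lambda)/Q(\lambda)$, valid for $\deg F\le e$, gives
\begin{equation}\label{eq:g1}
g_1(f)=(\kappa^f+K)\,g(f)+\frac{\lambda'-\lambda}{Q(\lambda)}\big(\kappa^fF_f(\lambda)-F_f(\lambda')\big).
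\end{equation}
For $f\in S'$ we have $F_f(\lambda')=\kappa^fF_f(\lambda)$. So each root of \eqref{eq:disp} defines a soliton.

\begin{proposition}\label{prop:ld}
If none of these solitons is obstructing, then each of the sets $A$, $B$ is a progression or a translate of a prolongation of $B'$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for $C=A$ or $C=B$, and put $f=a$ or $f=b$ accordingly. Take a generic point $z\in H_C$ and a generic $w$. By Lemma \ref{lem:schur}, the following hold at $z$.
\begin{itemize}
\item The $\lambda_l$ are distinct, and the minors $\Delta_{A'}(z_{\hat l})$ and $\Delta_{B'}(z_{\hat l})$ are nonzero.
\item $g(f)=0$, while $g$ is nonzero at the other point of $\{a,b\}$.
\item $P_\pm$ have full degree and nonzero constant terms.
\end{itemize}
Also, $P_+$ and $P_-$ are coprime. Otherwise, dividing by a common linear factor, we would get a polynomial supported on $B'$ and vanishing at $e$ of the $z_l$.

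Thus \eqref{eq:disp} has degree $e$ and nonzero roots. The curve $\mathcal E(\xi')=\mathcal E(\xi)$ is reduced and has no horizontal or vertical components. As $w$ is generic, the $e$ roots are therefore simple, and neither $\lambda$ nor $\lambda'$ is a zero of $QP_+P_-$. So all $e$ solitons are holomorphic at $(z,w)$, with $\mu K\ne0$.

Since $g(f)=0$, the nonzero polynomial $F_f$ has degree less than $e$. The polynomials $F_{f'}$, where $f'\in S'$ has the same time coordinate as $f$, form a basis of the polynomials of degree less than $e$. Write $F_f=\sum t_{f'}F_{f'}$. At a root of \eqref{eq:disp},
$$
\kappa^fF_f(\lambda)-F_f(\lambda')=\kappa^f\sum t_{f'}\,(1-\kappa^{f'-f})\,F_{f'}(\lambda),
$$
and $\kappa^{f'-f}$ is a nonzero power of $w$. The sum is a nonzero polynomial in $\lambda$ of degree less than $e$, so it cannot vanish at all $e$ roots. For one of the solitons $g_1(f)\ne0$, and Lemma \ref{lem:pole} applies.
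\end{proof}

\begin{proposition}\label{prop:3d}
Every non-exceptional word $(i,j)(i',j')$ with $i<j$ has an obstructing soliton.
\end{proposition}

\begin{proof}
Here $e=2$, $m=i$, $B_+=\{0\}$ and $B_-=\{j\}$. The prolongations of $B'$ have gaps $(i,j)$, $(i,j-i)$, $(j-i,i)$ and $(j,i)$. By Proposition \ref{prop:ld} we may assume that $i'\in\{i,j,j-i\}$ and $j'\in\{i,j\}$. The second letters $(i,i)$, $(j,j)$, $(j,i)$ and $(j-i,j)$ give exceptional words. There remain $(i,j)$ and $(j-i,i)$, with $j\ne2i$.

In these two cases each $f\in\{a,b\}$ has the form $f_1+f_2-f_3$ with $f_k\in S'$. One can take $f_3=(0,0)$ for one of the points $a,b$ and $f_3=(0,1)$ for the other. We claim that the two roots $r_f$, $r'_f$ are
$$
K\kappa^{-f_3}\quad\text{and}\quad\kappa^{f_1+f_2}.
$$
Their product is correct. Put $F_k=F_{f_k}$. These polynomials are linear, so
$$
1-\frac{\kappa^{f_3}}{\alpha_l}=\frac{(\lambda'-\lambda)F_3(\lambda_l)}{F_3(\lambda)(\lambda'-\lambda_l)} .
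$$
By Lagrange's formula, $G_f(-\kappa^{f_3}/K)$ is therefore proportional to
$$
\frac{(F_1F_2)(\lambda')}{Q(\lambda')}-\frac{\kappa^{f_1+f_2}(F_1F_2)(\lambda)}{KQ(\lambda)}=0,
$$
which proves the claim.

The two roots containing $K$ have ratio $\mu^{\pm1}$. This is not a power of $\nu=\mu w^{c_3}$, since $c_3$ equals $2(j-i)$ or $i$. It remains to find a soliton for which $K$ is not a monomial in $w$ and $\mu$.

Fix a very general $z$. The equation $\mathcal E(\xi)=1$ has $i+j$ distinct roots, among them $z_0,z_1,z_2$. On these roots $\xi^i$ takes $(i+j)/\gcd(i,j)\geq4$ values. Choose a root $z_3$ with $z_3^i\notin\{\lambda_0,\lambda_1,\lambda_2\}$, and a component of the curve $\mathcal E(\xi')=\mathcal E(\xi)$ through $(\xi,\xi')=(z_3,z_0)$. The function $w=\xi'/\xi$ is non-constant on this component. Otherwise multiplication by $w$ would permute the zeros of $P_+(\xi^i)$, and we would have $z_0^i=z_3^i$. So the component belongs to a soliton. At the point $(z_3,z_0)$ we have $K=0$, while $w$ and $\mu$ are finite and nonzero.
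\end{proof}

\subsection{Every non-exceptional word is obstructed}

Two further families are treated in Appendix \ref{app:cox}.

\begin{proposition}\label{prop:cox}
The words $(i,j)(j,i)(j,j)$ with $i\ne j$, and $(i,j)(j,i)(i,j)$ with $i>j$, have obstructing solitons.
\end{proposition}

\begin{theorem}\label{thm:obstr}
Every non-exceptional word has a subword which, possibly after reversal and swap, has an obstructing soliton. If this subword has two letters, we may require in addition that it satisfies $c_1+c_2\ne2c_3$.
\end{theorem}

\begin{proof}
Passing to a shortest non-exceptional subword, we may assume that all proper subwords are exceptional.

Let $d=3$. Put $\delta=c_2-c_1$ and $\delta'=c_3-c_2$; these are not both zero. We need $\delta\neq0$ and $\delta+2\delta'\ne0$. Since reversal exchanges $\delta$ and $\delta'$, this can be arranged. After a swap, Proposition \ref{prop:3d} applies.

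Let $d\ge4$, and consider the two words obtained by deleting the first or the last letter. They overlap, and they are not both trivial. If neither is of type (E2), then both are of type (E3). The word is then $(i,j)(j,i)(i,j)$, and Proposition \ref{prop:cox} applies, possibly after a swap.

Otherwise, after reversal and swap, we are in the setting of Section \ref{sec:ld} with $e\ge3$. We may assume that the conclusion of Proposition \ref{prop:ld} holds. Then $B$ is a union of two $m$-progressions. For a translate of a prolongation this is clear. If $B$ is a $p$-progression, then so is $B'$. As $B'$ contains two points at distance $m$ and meets at most two classes modulo $m$, this forces $m=2p$.

Since the word is not exceptional, $A$ is not a progression, and so it is a translate of a prolongation. Its maximal $m$-progressions are $A'$ and the single point $a_d$ to the right of $A'$. Hence $B'$ has gaps $(m,\dots,m,q)$ with $q\ne m$, and the last gap of $A$ is $i'\in\{q,q-m\}$, with $i'\ne m$. The last gap of $B$ is $j'\in\{m,m-q\}$, because $b_d-m\in B'$.

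The word $(m,q)(i',j')$ is exceptional. So either $(i',j')=(q,m)$, or $j'=q$, in which case $m=2q$ and $i'=q$. Thus our word ends with
$$
(m,m)(m,q)(q,m)\qquad\text{or}\qquad(2q,2q)(2q,q)(q,q).
$$
The reverse of the first word is covered by Proposition \ref{prop:cox}. The second becomes $(q,q)(q,2q)(2q,2q)$ after reversal and swap. For this word $B=\{0,q,3q,5q\}$ is neither a progression nor a union of two $q$-progressions, so Proposition \ref{prop:ld} gives an obstructing soliton.
\end{proof}

\section{Separatrices and first integrals}

\subsection{The separatrix}

Let $(A,B)$ be non-exceptional. After reversal and swap, the subword of Theorem \ref{thm:obstr} occupies some rows $p,\dots,q$. Primes will refer to the rows $p,\dots,q-1$, and $e=q-p\ge2$. Translate $B$ so that $c_q=0$. The multiplier of the soliton then becomes $\nu$, so from now on $\nu=\mu$. If $e=2$, we have $c_p+c_{p+1}\ne0$.

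Let $n$ be a large prime and $w\neq1$ an $n$th root of unity. \emph{The soliton remains obstructing when specialized to this value of $w$.} Indeed, take a variety on which all its data are rational functions. On the fibres $w=\mathrm{const}$, the degrees of $r_a/r_b$ and $r_a/r'_b$ are bounded, while $\mu$ is non-constant. So only finitely many powers of $\mu$ can occur as one of these ratios, and each occurs on finitely many fibres.

Consider the irreducible varieties
$$
\Sigma=\{(\zeta,\mu):\Phi_w(\mu)=0\},\qquad
\Sigma_0=\{\zeta_l=0\text{ for }l\notin[p,q-1],\ \ \Phi'_w(\mu)=0\}\subset\Sigma ,
$$
and put $\F=\C(\Sigma)$. At a generic point of $\Sigma_0$ the root $\mu$ of $\Phi_w$ is simple, so the $\zeta_l$ are local coordinates on $\Sigma$ there. Choose an eigenvector $\gamma_1\in E_w\otimes\F$ with eigenvalue $\mu$ which is regular and nonzero at the generic point of $\Sigma_0$.

\begin{lemma}\label{lem:roots}
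Let $v^n=1$ and $v\ne1$. On $\Sigma_0$, each root of $\Phi_v$ is of one of the following kinds:
\begin{itemize}
\item[(i)] an $n$th root of unity;
\item[(ii)] $\mu^{\pm1}$, where $v=w^{\pm1}$;
\item[(iii)] $(\varepsilon/\mu)^{\pm1}$, where $e=2$, $v=w^{\pm1}$, and $\varepsilon\ne1$ is an $n$th root of unity;
\item[(iv)] a function multiplicatively independent of $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
By (M3), the roots are powers of $v$ and the roots of $\Phi'_v$. Kinds (ii) and (iii) come from (M1). By Proposition \ref{prop:galois} for the subword, any other root of $\Phi'_v$ has a conjugate over $\C(\Sigma_0)$ different from itself. If the root were multiplicatively dependent on $\mu$, the ratio of these two roots would be constant. Then all ratios of roots of $\Phi'_v$ would be constant, as the group is $S_e$. By (M1) the roots would be constant, contrary to irreducibility.
\end{proof}

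The \emph{separatrix} is the formal curve $x=\gamma(s)=\sum_{N\ge1}\gamma_Ns^N$, with $\gamma_N\in E_{w^N}\otimes\F$, such that
$$
T\gamma(s)=\gamma(\mu s).
$$
Here $\gamma_N=0$ if $n\mid N$. As $T$ commutes with the shift, the equation amounts to the recursion
\begin{equation}\label{eq:rec}
(\mu^N-M_{w^N})\,\gamma_N=\text{a polynomial in }\gamma_1,\dots,\gamma_{N-1},\qquad N\ge2 .
\end{equation}
By Lemma \ref{lem:roots}, $\det(\mu^N-M_{w^N})$ is not identically zero on $\Sigma_0$. So $\gamma$ exists, is unique, and has coefficients regular at the generic point of $\Sigma_0$.

\subsection{Poles of its coefficients}

\begin{proposition}\label{prop:poles}
Let $v^n=1$ and $v\ne1$, and let $U\subset\Sigma_0$ be a dense Zariski open set. There are arbitrarily large $N$ with $w^N=v$, and points $o\in U$, such that:
\begin{itemize}
\item $\mu(o)$ is a root of unity of order $N$;
\item $\gamma_1,\dots,\gamma_{N-1}$ are regular at $o$ as functions on $\Sigma$;
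\item the restriction $\gamma_N|_{\Sigma_0}$ is not regular at $o$.
\end{itemize}
\end{proposition}

\begin{proof}
Shrink $U$ so that $\Sigma$ is smooth, and $\gamma_1$ and the Taylor coefficients of $T$ are regular, at its points. Let $Y$ be an irreducible variety dominating $\Sigma_0$ on which the data of the soliton and all roots of kind (iv) are rational functions. We work on an open subset of $Y$, lying over $U$, on which all these functions are regular and nonzero.

By Lemma \ref{lem:chart}(b) and uniqueness, the rows $p,\dots,q-1$ of $\gamma|_{\Sigma_0}$ form the soliton \eqref{eq:soliton}, up to a rescaling of $s$. We may assume that the scaling factor is a unit on our open set, and we suppress it. By Lemma \ref{lem:chart}(c), along this curve the row $q$ evolves by
$$
x_{k+a_q,q}\mapsto x_{k+a_q,q}+\log\frac{\phi(w^ks)}{\phi(w^{k+1}s)},\qquad
\phi(s)=\frac{G_b(s)}{G_a(s)}\cdot\frac{1+\alpha_e\kappa^as}{1+\alpha_e\kappa^a\mu s}.
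$$
Hence the component of $\gamma_N|_{\Sigma_0}$ in this row is a nonzero constant times
\begin{equation}\label{eq:coef}
\frac{r_b^N+r_b'^N-r_a^N-r_a'^N}{\mu^N-1}-(\alpha_e\kappa^a)^N .
\end{equation}

Apply Lemma \ref{lem:torsion} of Appendix \ref{app:tors} to $R=r_a/r_b$, $R'=r_a/r'_b$ and the roots of kind (iv). It gives arbitrarily large $N$ with $w^N=v$, and a point of $Y$ at which $\mu$ has order $N$, $r_a^N\notin\{r_b^N,r_b'^N\}$, and no root of kind (iv) is a root of unity. Let $o$ be the image of this point.

At the chosen point $(r_ar'_a)^N=(r_br'_b)^N$, because $r_br'_b=\mu r_ar'_a$. So the numerator in \eqref{eq:coef} is nonzero there, and $\gamma_N|_{\Sigma_0}$ is not regular at $o$.

Finally, let $2\le N'<N$ and $n\nmid N'$. We check that $\mu^{N'}$ is not a root of $\Phi_{w^{N'}}$ at $o$. It is a root of unity, different from $1$, whose order is prime to $n$. This excludes kinds (i), (iii) and (iv). For kind (ii), $\mu^{N'}=\mu$ is impossible. The equality $\mu^{N'}=\mu^{-1}$ with $w^{N'}=w^{-1}$ would give $N=N'+1\equiv0\pmod n$, which is false. By \eqref{eq:rec}, the earlier coefficients are regular at $o$.
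\end{proof}

\subsection{The Zariski closure}

Let $\cX$ be the level set $\prod_ku_{k,l}=\zeta_l^n$, a torus of dimension $d(n-1)$ over $\F$. Let $\cY\subset\cX$ be the Zariski closure of the curve $\gamma$. It is irreducible, and invariant under $T$ and the shift.

\begin{theorem}\label{thm:sep}
The codimension of $\cY$ in $\cX$ is at most one.
\end{theorem}

\begin{proof}
Consider the covectors $d_xP(\gamma(s))$, where $P$ runs over the ideal of $\cY$. They span a vector space over $\F((s))$ of dimension $\operatorname{codim}\cY$. Let $\cN$ be the set of values at $s=0$ of those of its elements which are power series. It is a vector space over $\F$ of the same dimension.

The shift acts on $\gamma$ by $s\mapsto ws$, and $T$ acts by $s\mapsto\mu s$. Therefore $\cN=\bigoplus_v\cN_v$, where $\cN_v$ is an $M_v$-invariant subspace of the dual of $E_v\otimes\F$. Decompose $E_v\otimes\F=L_v\oplus E'_v$ into invariant subspaces, where $L_v$ is the eigenline of $\mu^{\pm1}$ if $v=w^{\pm1}$, and $L_v=0$ otherwise. By Proposition \ref{prop:galois}, $M_v$ acts irreducibly on $E'_v$, and $\dim E'_v\geq2$.

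The space $\cN$ annihilates the tangent vector $\gamma_1$, which spans $L_w$. We show that it annihilates every $E'_v$. It then lies in the line dual to $L_{1/w}$, and the theorem follows.

Suppose that $\cN$ does not annihilate $E'_v$. By irreducibility it contains every covector $\ell$ on $E_v\otimes\F$ that vanishes on $L_v$. For such an $\ell$ there is a combination $P(s,x)$ of elements of the ideal of $\cY$, with coefficients in $\F[s]$, such that
$$
P(s,\gamma(s))=0,\qquad d_xP(s,\gamma(s))=s^{N_0}\ell+O(s^{N_0+1})
$$
for some $N_0$. Let $N>N_0$, and let $\gamma_{<N}$ be the truncation of $\gamma$ below order $N$. By Taylor's formula,
$$
P(s,\gamma_{<N}(s))=-\ell(\gamma_N)\,s^{N+N_0}+O(s^{N+N_0+1}).
$$
So $\ell(\gamma_N)$ is a polynomial in $\gamma_1,\dots,\gamma_{N-1}$, in $\zeta_l^{\pm1}$, and in the finitely many coefficients of $P$. Apply this to a basis of the covectors $\ell$. We obtain a nonzero regular function $F$ on $\Sigma$, \emph{independent of $N$}, with the following property. For all large $N$, the $E'_v$-component of $\gamma_N$ is regular wherever $\gamma_1,\dots,\gamma_{N-1}$ are regular and $F\ne0$.

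The function $F$ may vanish on $\Sigma_0$. To deal with this, restrict to the slice of $\Sigma$ through $\Sigma_0$ on which $\zeta_l=t\,\omega_l$ for $l\notin[p,q-1]$. Here the $\omega_l$ are fixed generic constants, and $\Sigma_0$ is the hypersurface $t=0$ in the slice. On the slice $F=t^kF_0$ with $F_0|_{\Sigma_0}\not\equiv0$. Choose $U\subset\Sigma_0$ so that, at its points, the $\zeta_l$ are local coordinates, $F_0$ is regular and nonzero, and the projection onto $L_v$ and the Taylor coefficients of $T$ are regular. Take a large $N$ and a point $o\in U$ from Proposition \ref{prop:poles}, and work on the slice near $o$.

The $L_v$-component of $\gamma_N$ is regular by \eqref{eq:rec}, since $\mu^N-\mu^{\pm1}\neq0$ at $o$. The $E'_v$-component is regular outside $t=0$. By \eqref{eq:rec}, it is also a regular function divided by $\det(\mu^N-M_v)$, and this determinant is not divisible by $t$. Hence it has no polar divisor, and so it is regular at $o$. It follows that $\gamma_N|_{\Sigma_0}$ is regular at $o$, contrary to Proposition \ref{prop:poles}.
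\end{proof}

\begin{theorem}\label{thm:main}
If $(A,B)$ is not exceptional and $n$ is a sufficiently large prime, then $T_{A,B}$ has at most $d+1$ algebraically independent first integrals on $\cP_n$.
\end{theorem}

\begin{proof}
Suppose that there are $d+2$ of them, all invariant under $T^k$. Pull them back to $X_n$. Two of them, $H_1$ and $H_2$, are algebraically independent over the field generated by the $d$ products $\prod_ju_{j,l}$. So they give $T^k$-invariant functions on $\cX$ which are algebraically independent over $\F$.

Every $T^k$-invariant rational function $H$ on $\cY$ is constant. Indeed, the Laurent series $H(\gamma(s))$ is invariant under $s\mapsto\mu^ks$, and $\mu$ is not a root of unity. Therefore $\cY\ne\cX$, and by Theorem \ref{thm:sep} $\cY$ is a hypersurface.

Restrict to $\cY$ those elements of $\F(H_1,H_2)$ which have no pole along it. They form a subfield $\F'\subset\F(\cY)$. Functions whose restrictions are algebraically independent over $\F'$ are algebraically independent over $\F(H_1,H_2)$: divide a relation by a coefficient of least order along $\cY$, and restrict it. So $\F(\cY)$ has transcendence degree at most $\dim\cX-2$ over $\F'$. Since $\dim\cY=\dim\cX-1$, the field $\F'$ contains a non-constant function. This function is $T^k$-invariant, a contradiction.
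\end{proof}

\section{Ramifications: maps with additional integrals}

Lift a twisted $n$-gon so that $V_{k+n}=MV_k$ with $\det M=1$. For a set $C$ of $d+1$ integers put
$$
\Pi_C=\prod_{k\in\Z/n}\det(V_{k+c}:c\in C).
$$
Each ratio $(\Pi_C/\Pi_{C'})^{2(d+1)}$ is independent of the lift and is a rational function on $\cP_n$.

\begin{proposition}\label{prop:cas}
Suppose that $C=A\cup(B+t)$ and $C'=A\cup(B+t')$ both have $d+1$ elements. Then $(\Pi_C/\Pi_{C'})^{2(d+1)}$ is a first integral of $T_{A,B}$.
\end{proposition}

\begin{proof}
Take the lifts $h_k=\bigwedge_{a\in A}V_{k+a}$ and $V'_k=\bigwedge_{b\in B}h_{k-b}$. Define scalars $f_k$ and $f'_k$ by
$$
\textstyle\bigwedge_{a\in A}h_{k-a}=f_kV_k,\qquad \bigwedge_{b\in B}V'_{k+b}=f'_kh_k .
$$
Translating $B$ changes neither $\prod f_k$ nor $\prod f'_k$, so let $t=0$. Write $C=A\cup\{b\}=B\cup\{a\}$. Then, up to signs,
$$
\det(V_{k+c})=h_k(V_{k+b}),\qquad \det(V'_{k+c})=f'_k\,h_k(V'_{k+a}),
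$$
$$
f_k\,h_{k-b}(V_k)=\det(h_{k-c})=h_{k-a}(V'_k).
$$
Multiplying over $k$ gives $\Pi_C(V')=\pm\Pi_C(V)\prod f_kf'_k$. The same holds for $C'$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all large $n$, every exceptional map has at least $d+2$ independent first integrals. For each $d\ge3$ there is a non-exceptional map with $d+1$ independent first integrals for all large $n$.
\end{theorem}

\begin{proof}
Fix the monodromy. For large $n$, the determinants $\det(V_{k+c}:c\in C)$ are irreducible polynomials in $V_1,\dots,V_n$, and different index sets modulo $n$ give different polynomials. So $\Pi_C/\Pi_{C'}$ is non-constant unless $C'$ is a translate of $C$. Two such ratios are independent if each involves a set whose translates do not occur in the other. To see this, choose one determinant of each of these two types, on distant groups of vertices, and look near a generic polygon on which both vanish.

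For the second claim, take $A=\{0,1,3\}$, $B=\{0,1,4\}$, $t=0$, $t'=-1$ when $d=3$. When $d\ge4$, take
$$
A=\{0,\dots,d\}\setminus\{1\},\qquad B=\{0,\dots,d\}\setminus\{d-1\},\qquad t=0,\quad t'=2 .
$$
These pairs are not exceptional, and $C$ and $C'$ have different diameters. So Proposition \ref{prop:cas} gives an integral independent of the monodromy.

We turn to the first claim. In case (E1) every function is an integral. In case (E3) let $A=\{0,i,i+j\}$ and $B=\{0,j,i+j\}$. The translations $t=0,\,i,\,-j$ give three sets of four elements with different diameters, and hence two additional integrals.

In case (E2) we may assume that $A$ is the progression. By \cite[\S\S2--3]{IK}, there are disjoint $m$-progressions $C_\pm$, each of at least two terms and with $d+2$ terms in total, with the following property. Write the linear relation among the vectors $V_{k+c}$, $c\in C=C_+\cup C_-$, as $(D_++D_-)V=0$, where $D_\pm$ are difference operators supported on $C_\pm$. Then the operators of the image polygon can be chosen to satisfy $\tilde D_+D_-=\tilde D_-D_+$.

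By Cramer's rule, the coefficients of $D_\pm$ are the determinants of the sets $C\setminus\{c\}$. Comparing the lowest and the highest terms of the operator identity, we see that $\Pi_{C\setminus\{c\}}/\Pi_{C\setminus\{c'\}}$ is preserved up to a root of unity for
$$
(c,c')=(\min C_+,\min C_-)\qquad\text{and}\qquad(c,c')=(\max C_+,\max C_-).
$$
Two different sets $C\setminus\{c\}$ can be translates only if the deleted points are $\min C$ and $\max C$. So these two ratios are independent.
\end{proof}

Our results leave two questions open.

\begin{problem}
Is the integral of Proposition \ref{prop:cas} the only possible additional integral of a non-exceptional map? This would follow if the separatrix were Zariski dense in $\cX$ whenever that proposition gives nothing.
\end{problem}

\begin{problem}
Does Theorem \ref{thm:main} have analogues for composite $n$ and for closed polygons? Our proof uses both the primality of $n$ and the freedom to vary the monodromy.
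\end{problem}

\section{Appendices}

\subsection{Solitons of the maps $T_{I,I}$ in 3D}\label{app:cox}

We prove Proposition \ref{prop:cox}. Let $i\ne j$, $m=i+j$, $A'=\{0,i,m\}$ and $B'=\{0,j,m\}$. The set $S'$ consists of
$$
f_1=(0,0),\qquad f_2=(i,0),\qquad f_3=(m,0),\qquad \bar f_k=(m,1)-f_k\quad(k=1,2,3).
$$
Let $z$ be either generic, or a generic point of $H=H_{\{0,i,m,m+j\}}$. The value $g(k,0)$ is $\pm\Delta_{A'\cup\{k\}}$, and $g(k,1)$ is $\pm\Delta_{B'\cup\{k\}}$. A set of either form has gaps $(i,j,j)$ only if it is $A'\cup\{m+j\}$. So by Lemma \ref{lem:schur},
\begin{equation}\label{eq:nonzero}
g(k,t)\ne0\qquad\text{for } t\in\{0,1\},\ (k,t)\notin S'\cup\{(m+j,0)\}.
\end{equation}

\paragraph{Three triangles.} Consider the configuration \eqref{eq:soliton} at $s=0$, for which $\eta_y(W_f)=g(f-y)$. The six points $W_f$, $f\in S'$, lie in the plane $\eta_0$, and $p_\alpha|_{S'}$ is a linear form on this plane. None of the triples of points in the following table is collinear:
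$$
\begin{array}{c|c|c}
\text{triple}&y&y'\\ \hline
f_1,\ \bar f_3,\ \bar f_2&(-m,0)&(-i,0)\\
\bar f_1,\ f_3,\ f_2&(m,0)&(i,0)\\
f_3,\ \bar f_2,\ f_2&(j,0)&(m,0)
\end{array}
$$
Indeed, by \eqref{eq:nonzero}, $\eta_y$ contains the first two points of the triple but not the third, and $\eta_{y'}$ contains the first but not the second.

\paragraph{A solution of the linear equations.} Put $\mu=\sigma w^{-m}$, $p=p_\alpha$ and $p^*=p_{\alpha^*}$. Equations \eqref{eq:lin} become
$$
\begin{aligned}
p(f_1)+p^*(f_1)&=0,& w^ip(f_2)+p^*(f_2)&=0,& w^mp(f_3)+p^*(f_3)&=0,\\
\sigma p(\bar f_1)+p^*(\bar f_1)&=0,& \sigma p(\bar f_2)+w^ip^*(\bar f_2)&=0,& \sigma p(\bar f_3)+w^mp^*(\bar f_3)&=0.
\end{aligned}
$$
Let $w=0$, $\sigma\neq0$ and $\beta=(i,-1)$. The four equations in the last two columns say that, modulo constants, $\alpha_l$ is proportional to $\chi_l(\beta)$ and $\alpha^*_l$ to $\chi_l(-\beta)$. Then $p(f)$ is proportional to $g(f+\beta)$, and $p^*(f)$ to $g(f-\beta)$.

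The values $g(\bar f_1+\beta)$ and $g(f_1-\beta)$ are nonzero by \eqref{eq:nonzero}. Hence $g(f_1+\beta)$ and $g(\bar f_1-\beta)$ are nonzero too, by the first two lines of the table. So the determinant of the system has a simple root $\sigma_0\ne0$. By the implicit function theorem we obtain an algebraic solution, holomorphic near $w=0$, with
\begin{equation}\label{eq:asy}
\sigma=\sigma_0+O(w^i),\qquad \alpha_l=\chi_l(\beta)+O(w^i),\qquad \alpha^*_l=K_0\chi_l(-\beta)+O(w^i),
\end{equation}
where $K_0\ne0$. By the last line of the table, $p$ and $p^*$ define different lines in $\eta_0$. So the vectors $(1)_l$, $(\alpha_l)_l$ and $(\alpha^*_l)_l$ are linearly independent.

\paragraph{It is a soliton.} Consider the quadratic forms $q_k(\alpha)=p_\alpha(f_k)p_\alpha(\bar f_k)$ on $\C^4/(1,1,1,1)$. They are linearly independent. Indeed, at the vector $(\chi_l(-\beta))_l$ only $q_1$ is nonzero, and $q_2$ is not proportional to $q_3$ by the last line of the table.

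The differences $q_k-q_{k'}$ vanish at the four basis vectors of $\C^4$. They therefore span the pencil generated by
$$
(\alpha_0-\alpha_1)(\alpha_2-\alpha_3)\qquad\text{and}\qquad(\alpha_0-\alpha_2)(\alpha_1-\alpha_3).
$$
By \eqref{eq:lin}, $q_k(\alpha^*)=\kappa^{(m,1)}q_k(\alpha)$ for each $k$. So the quadruples $\alpha$ and $\alpha^*$ have the same cross-ratio, that is, $\det(1,\alpha_l,\alpha^*_l,\alpha_l\alpha_l^*)=0$.

Thus $(\alpha_l\alpha^*_l)_l$ is a combination of $1$, $\alpha$ and $\alpha^*$ with holomorphic coefficients. By \eqref{eq:asy}, the last two coefficients are $O(w^i)$. Adding constants of size $O(w^i)$ to $\alpha$ and $\alpha^*$, we achieve $\alpha_l\alpha^*_l=K$ for all $l$, with $K=K_0+O(w^i)$. This gives a soliton satisfying \eqref{eq:asy}. For both words below $b=(m+j,1)$.

\paragraph{The word $(i,j)(j,i)(j,j)$.} Here $a=(m+j,0)$. At a generic point of $H$ we have $g(a)=0$ and $g(b)\ne0$. Moreover,
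$$
g_1(a)=K_0\,g(a-\beta)+O(w)=K_0\,g(2j,1)+O(w),
$$
which is nonzero for small $w$ by \eqref{eq:nonzero}. So Lemma \ref{lem:pole} applies.

\paragraph{The word $(i,j)(j,i)(i,j)$ with $i>j$.} Here $a=(m+i,0)$. Take $z$ generic and compare orders of vanishing at $w=0$. Since $a-\beta\in S'$, we have $g_1(a)=O(w^i)$. Thus $r_a+r'_a$ has order at least $i$, and $r_ar'_a$ has order $m+i$. So the order of $r_a$ lies in $[i,m]$.

Similarly, $r_b+r'_b$ is bounded and $r_br'_b$ has order $j$, so the orders of $r_b$ and $r'_b$ lie in $[0,j]$. Hence the orders of $r_a/r_b$ and $r_a/r'_b$ lie in $[i-j,\,i+j]$, strictly between $0$ and $2i$. But $\nu=\sigma w^{-2i}$ has order $-2i$. The soliton is therefore obstructing. \qed

\subsection{Points where the multiplier is a root of unity}\label{app:tors}

We use the theorem of Ihara, Serre and Tate \cite{Lang}: an irreducible curve in $(\C^*)^2$ with infinitely many torsion points is a translate of a subtorus by a torsion point.

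\begin{lemma}\label{lem:torsion}
Let $\mu,R,R',\mu_1,\dots,\mu_k$ be nowhere vanishing regular functions on an irreducible variety $Y$. Suppose that $\mu$ is non-constant, that $R$ and $R'$ are not integer powers of $\mu$, and that each $\mu_i$ is multiplicatively independent of $\mu$. Let $n$ be an odd prime. Then every nonzero class modulo $n$ contains infinitely many $N$ with the following property: at some point of $Y$ the value of $\mu$ has order $N$, $R^N\ne1$, $R'^N\ne1$, and no $\mu_i$ is a root of unity.
\end{lemma}

\begin{proof}
The hypotheses exclude countably many identities, so they persist on a suitable curve through a very general point. Assume therefore that $Y$ is a curve.

Let $\mu_0$ be a root of unity of large order $N$. The fibre $\mu=\mu_0$ consists of $\deg\mu$ distinct points. By the theorem just quoted, no $\mu_i$ is a root of unity at these points. The same holds for $R$ if it is multiplicatively independent of $\mu$.

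If $R$ is dependent on $\mu$, the image of $(\mu,R)$ lies on a curve $R^q=\eta\mu^p$, where $q\ge1$, $\gcd(p,q)=1$, and $\eta$ is a root of unity. By assumption $(q,\eta)\ne(1,1)$. On the fibre, $R$ takes $q$ values equally often. Let $N$ be a large prime. Then $R^N=1$ forces $\eta=1$, and it holds for at most one of the $q$ values. So $R^N=1$ on less than half of the fibre, unless $R^2$ is an odd power of $\mu$, in which case it holds on half of it. The same applies to $R'$.

By Dirichlet's theorem, the lemma follows unless both $R^2$ and $R'^2$ are odd powers of $\mu$. In that case take any large even $N$ in the given class. Then $R^N=R'^N=-1$ on the whole fibre.
\end{proof}

\end{document}
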